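# Existence and uniqueness of conserved measures in scalar-field cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flat universes filled with scalar fields evolve on an effective phase space of fields and velocities. Remmen and Carroll argued that this space carries a unique conserved measure for the potential $m^2\phi^2$, and conjectured existence for all reasonable potentials. We treat any number of fields on a curved field space. For confining potentials, a continuous positive conserved density exists away from the fixed points if and only if every critical point of positive energy is a minimum. Conservation alone never gives uniqueness, but isotropy near an oscillatory vacuum does. We construct the resulting measure and prove that it is smooth at every nondegenerate oscillatory vacuum, whatever the mass resonances. For Minkowski vacua it is the late-time limit of the Gibbons–Turok measures. It is finite on inflationary attractors.

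## I. Introduction

Cosmologists routinely call one history of the universe typical and another finely tuned. Such statements need a measure, preferably one that does not depend on when it is applied. In flat Friedmann–Robertson–Walker (FRW) universes the scale factor drops out of the equations of motion, leaving an effective phase space with coordinates $(\phi,\dot\phi)$. Remmen and Carroll (RC) [1] sought a measure on this space that is conserved by the flow. Their main result is that for one field with $V=m^2\phi^2/2$ such a measure exists away from the origin and is unique up to normalization. They conjectured existence for any reasonable potential, and later expected uniqueness as well [2]. The proposal has been used to count $e$-folds in quadratic, natural and Starobinsky inflation [2,3].

How much of this survives for a general potential, or for several fields? We make three points.

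First, existence is decided by the critical points of the potential. A hilltop, saddle or stationary inflection point at positive energy rules out a continuous positive density, even after the fixed points are removed. For confining potentials there is no other obstruction (Result A).

Second, conservation never determines the measure, even for $m^2\phi^2$. Uniqueness requires the density to become isotropic near the vacuum, a property that RC took to be automatic. With this requirement we prove existence and uniqueness for any number of fields, at Minkowski vacua with a positive definite leading term of any order and at underdamped de Sitter vacua. The damping threshold is sharp (Result B).

Third, the selected measure is regular. It is smooth at all nondegenerate vacua in this class, including those with resonant masses. For one field at a Minkowski vacuum it is analytic when $V$ is, and it is singled out by monotonicity along one half-line (Result C).

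## II. Effective Phase Space for Many Scalar Fields

We begin with the equations of motion and the law obeyed by a conserved density. Let the fields take values in a connected, complete Riemannian manifold $Q$ of dimension $n$, and let $V$ be smooth. With $M_{\rm Pl}=1$ and $u=\dot\phi$,

$$\nabla_tu+3Hu+\nabla V=0,\qquad 3H^2=\rho\equiv\tfrac12|u|^2+V. \tag{1}$$

Hence $\dot\rho=-3H|u|^2$ and $\dot H=-|u|^2/2$. The effective phase space of expanding universes is $K=\{\rho>0\}\subset TQ$. Write $X$ for the vector field (1), $\Phi_t$ for its possibly incomplete flow, and $N_t(x)=\int_0^tH(\Phi_sx)\,ds$ for the number of $e$-folds.

The fixed points in $K$ are the points $(q,0)$ with $\nabla V(q)=0$ and $V(q)>0$. Removing them leaves $K^\times$. For $m^2\phi^2$, this is the punctured plane of RC.

Define

$$\theta=\langle u,d\phi\rangle+2\,dH,\qquad \omega=d\theta,\qquad \Omega=|\omega^n|/n!.$$

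For one field, $\Omega=d\phi\,d\dot\phi$. Equation (1) reads $\iota_X\omega=-3H\theta$, and $\theta(X)=0$, so

$$\mathcal L_X\theta=-3H\theta. \tag{2}$$

Only the friction term contributes to the divergence, and $\operatorname{div}_\Omega X=-3nH+\dot H/H$. Thus $\Phi_t^*(\Omega/H)=e^{-3nN_t}\Omega/H$.

By a *conserved density* we mean a continuous, strictly positive function $f$ such that $f\Omega$ is invariant. This is equivalent to

$$(Hf)(\Phi_tx)=e^{3nN_t(x)}(Hf)(x). \tag{3}$$

In particular, the ratio of two conserved densities is constant along trajectories. Equation (3) is the volume weighting discussed by Corichi and Sloan [4,5]. The underlying contact geometry is developed in Ref. [6].

We will use three elementary facts. A *segment* means a compact piece of a trajectory.

**(i)** The energy $\rho$ decreases strictly along every nonconstant trajectory. By LaSalle's principle, if the future of a point stays in a compact subset of $K$, all its limit points are fixed points.

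**(ii)** If $B\subset K$ is compact, the set $B_-$ of points whose entire past lies in $B$ has measure zero. Indeed, $\Phi_{-t}B_-\subset B$, while its $\Omega/H$ measure is at least $e^{3nt\min_BH}$ times that of $B_-$.

**(iii)** Segments with both ends in a compact set $A\subset K$ and duration at most $T$ lie in a common compact subset of $K$. Along them $\min_AH\le H\le\max_AH$ and $\int|u|^2dt\le2\max_AH$. Their length in $Q$ is therefore bounded, and $Q$ is complete. Consequently, any sequence of such segments has a subsequence converging to a segment.

## III. Existence of a Conserved Measure

We first reduce existence to a property of trajectories, and then translate that property into a condition on $V$.

### A. A criterion in terms of trajectories

Consider the following condition.

$(\star)$ *For every compact $A\subset K^\times$, the segments with both ends in $A$ have bounded duration.*

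This condition is necessary. If $f$ is a conserved density, Eq. (3) bounds the number of $e$-folds on such a segment, and $H\ge\min_AH>0$ then bounds its duration.

It is also sufficient, by the usual averaging over orbits (cf. Duistermaat and Hörmander [7]). For a smooth $\eta\ge0$ with compact support in $K^\times$, set

$$g_\eta(x)=\int e^{-3nN_t(x)}\,\eta(\Phi_tx)\,dt,$$

where the integral runs over the whole trajectory. By $(\star)$ and (iii), when $x$ ranges over a compact set the integrand has compact support in the domain of the flow. So $g_\eta$ is smooth. Since $N_t(\Phi_sx)=N_{t+s}(x)-N_s(x)$, the function $g_\eta/H$ satisfies Eq. (3).

Choose $\eta_1,\eta_2,\dots$ whose positivity sets cover $K^\times$. Choose $\delta_j>0$ so small that $g=\sum_j\delta_jg_{\eta_j}$ converges with all derivatives on compact sets. Then $g/H$ is a smooth conserved density.

It is not unique. By $(\star)$ and (iii), trajectories are closed in $K^\times$, so we can choose $\eta$ positive somewhere on one trajectory and zero on another. The densities $(g+cg_\eta)/H$ with $c\ge0$ are then pairwise nonproportional.

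### B. Obstructions from the potential

It is known that a fixed point obstructs an invariant volume [6], and RC argued that the density should vanish at a hilltop [2]. We now show that deleting the fixed point does not remove the obstruction.

Let $q$ be a critical point with $V(q)=c>0$ that is not a local minimum, and put $z=(q,0)$.

Suppose first that $q$ is isolated. Take a small closed ball $B\subset K$ about $z$ containing no other fixed point. There are points with $\rho<c$ arbitrarily near $z$, and by (ii) we may choose them so that their pasts leave $B$. Their futures cannot accumulate at $z$, so by (i) they leave $B$ too. We obtain segments in $B\setminus\{z\}$, with ends on $\partial B$, that pass arbitrarily close to $z$. Their durations are unbounded, which contradicts Eq. (3) for any conserved density on $B\setminus\{z\}$.

Isolation is unnecessary if $V$ is *confining*, meaning that every set $\{V\le c'\}$ is compact. This includes all compact field spaces. Join $q$ to a point $q'$ with $0<V(q')<c$ by a path on which $V>0$. By Sard's theorem there are regular values $c_1\in(V(q'),c)$ and $c_2$, with $c_2$ larger than the maximum of $V$ on the path. Then $A=\{\rho=c_1\}\cup\{\rho=c_2\}$ is a compact subset of $K^\times$.

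Assume that $(\star)$ holds for $A$, with bound $T$. Let $G$ be the component of $\{0<\rho<c_2\}$ containing $z$, and let $G'\subset G$ consist of the points that eventually have $\rho<c_1$. The set $G'$ is open and contains $(q',0)$.

It is also closed in $G$. A limit point $x$ with $\rho(x)\le c_1$ belongs to $G'$ by (i). If $\rho(x)>c_1$, then by (ii) $x$ is a limit of points of $G'$ whose pasts reach $\rho=c_2$. These points reach $\rho=c_1$ within time $T$. By (iii) so does $x$, and hence $x\in G'$.

Thus $G'=G$, which is impossible because $z\notin G'$. So $(\star)$ fails.

### C. Potentials without obstructions

Now suppose that every critical point with $V>0$ is a local minimum. Assume either that $V$ is confining, or that $Q=\mathbb R$ and the critical points are isolated. Fix a compact $A\subset K^\times$.

We first show that all segments with ends in $A$ lie in one compact subset of $K$. For confining $V$ this follows from the monotonicity of $\rho$.

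For $Q=\mathbb R$, an interior maximum of $\phi(t)$ requires a point $b$ with $V(b)>0$ and $V'(b)>0$. If there is no such point, $\phi$ is bounded above by its values on $A$. If there is one, then $V'>0$ on $[b,\infty)$, since a first zero of $V'$ would be a critical point of positive energy that is not a minimum. We may then take $b$ to the right of $A$.

Beyond $b$, a field moving to the right obeys $\dot u\le-3u\min_AH$ and $u\le\sqrt6\max_AH$. It travels a bounded distance and, once it has turned, returns to $b$. The same argument applies on the left. So $\phi$ is bounded, and therefore $u$ is bounded.

Suppose that $(\star)$ fails for $A$. Take segments whose durations tend to infinity and whose initial points converge. The future of the limit point stays in a compact subset of $K$, so by (i) it accumulates at a fixed point $z=(q,0)$. Every neighborhood of $z$ is therefore entered by one of our segments.

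Put $c=V(q)$. Let $\mathcal C$ be the set of critical points at level $c$ in the confining case, and let $\mathcal C=\{q\}$ otherwise. This is a compact set of local minima, so $V\ge c$ near it. A nearby point with $V=c$ is itself a local minimum, and so belongs to $\mathcal C$. Hence $\mathcal C$ has a compact neighborhood $\mathcal N$ with $V>c$ on $\mathcal N\setminus\mathcal C$.

For small $\delta$, the sets $\{\phi\in\mathcal N,\ \rho<c+\delta\}$ are forward invariant neighborhoods of $z$. They shrink to a set of fixed points, so they eventually miss $A$. A segment that enters one of them cannot end in $A$, a contradiction. We have proved:

> **Result A.** Let $V$ be confining, with any number of fields, or let $Q=\mathbb R$ and let $V$ have isolated critical points. A conserved density exists on $K^\times$ if and only if every critical point with $V>0$ is a local minimum. When one exists, there are infinitely many nonproportional smooth ones.
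>
> For arbitrary $Q$ and $V$, existence is equivalent to $(\star)$. An isolated critical point with $V>0$ that is not a minimum excludes a conserved density on every punctured neighborhood of its fixed point.

Conserved densities therefore exist for even monomials and for Starobinsky and exponential potentials. They do not exist for natural inflation or the double well.

## IV. The Canonical Measure of a Vacuum

Since conservation leaves the measure undetermined, we examine the late universe, where a preferred choice emerges.

### A. Late universe limit

Let $q$ be a minimum of $V$, with $V(q)=V_{\rm v}=3H_{\rm v}^2\ge0$. Use normal coordinates $\phi$ centered at $q$, and let $m_i^2$ be the eigenvalues of the Hessian. We call $q$ an *oscillatory vacuum* of order $p$ in either of two cases.

- **Minkowski:** $V_{\rm v}=0$ and $V=V_p+O(|\phi|^{p+1})$, where $V_p$ is a positive definite homogeneous polynomial of degree $p$.
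- **De Sitter:** $V_{\rm v}>0$ and every $m_i>3H_{\rm v}/2$. Here $p=2$.

The basin $\mathcal B\subset K^\times$ consists of the points whose trajectories converge to $(q,0)$. Define

$$\beta=\frac6{p+2},\qquad \gamma=p\beta,\qquad \alpha=\frac{3n}{\gamma}=n\Big(\frac12+\frac1p\Big).$$

At a Minkowski vacuum, Turner's averaging argument [8] suggests $\rho\propto a^{-\gamma}$. Rendall proved such asymptotics for one massive field [9]. We need an estimate that is uniform over all trajectories, including chaotic ones. To obtain it, set

$$\varepsilon=\rho-V_{\rm v},\qquad I=\langle\phi,u\rangle,\qquad W=\varepsilon+\beta HI.$$

Write $F_1\asymp F_2$ when the ratio is bounded above and below by positive constants. Near the vacuum, $\varepsilon\asymp|u|^2+|\phi|^p$. We also have $|u|\le\sqrt6H$.

In the Minkowski case $|HI|\le C\varepsilon|\phi|$, so $W=\rho\,[1+O(\rho^{1/p})]$. In the de Sitter case the quadratic part of $W$ is

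$$W_2=\tfrac12\big|u+\tfrac32H_{\rm v}\phi\big|^2+\tfrac12\sum_i\big(m_i^2-\tfrac94H_{\rm v}^2\big)\phi_i^2,$$

which is positive definite. In both cases $W\asymp\varepsilon$.

In normal coordinates $\nabla_u\phi=u+O(|\phi|^2|u|)$. Euler's identity for the leading term of the potential gives

$$\dot I=|u|^2-p(V-V_{\rm v})-3HI+O(\varepsilon|\phi|).$$

Using $3-\beta=\gamma/2$, we find

$$\dot W=-\gamma HW+\beta(\gamma-3)H^2I-\tfrac12\beta|u|^2I+O(H\varepsilon|\phi|).$$

The third term is $O(H\varepsilon|\phi|)$. The second vanishes in the de Sitter case, where $\gamma=3$, and is $O(H\varepsilon|\phi|)$ in the Minkowski case. Therefore

$$\frac{d\ln W}{dN}=-\gamma+O(W^{1/p}). \tag{4}$$

In a small punctured neighborhood $\{0<W<w_0\}$ of the vacuum, the right side is below $-\gamma/2$. This neighborhood is forward invariant. Since $\dot H\ge-3H^2$, its trajectories exist for all future time and have $N\to\infty$. So it lies in $\mathcal B$, and every trajectory in $\mathcal B$ crosses each compact shell $S_w=\{W=w\}$, $w<w_0$, exactly once.

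Because $W$ decays at least as fast as $e^{-\gamma N/2}$, the error in Eq. (4) is integrable. It follows that

$$M(x)=\lim_{t\to\infty}e^{\gamma N_t(x)}\,W(\Phi_tx) \tag{5}$$

exists locally uniformly on $\mathcal B$ and is continuous and positive. Near the vacuum,

$$M=W\,[1+O(W^{1/p})]. \tag{6}$$

By construction $M(\Phi_tx)=e^{-\gamma N_t}M(x)$. Comparison with Eq. (3) shows that

$$f_*=\frac1{H\,M^{\alpha}} \tag{7}$$

is a conserved density on $\mathcal B$. We call it the *canonical density*.

### B. Uniqueness

Call a density $f$ *isotropic* if $\max_{S_w}f/\min_{S_w}f\to1$ as $w\to0$. On $S_w$ the Hubble parameter is constant up to a factor $1+O(w^{1/p})$, so $f_*$ is isotropic by Eq. (6).

For any other conserved density $f$, the ratio $h=f/f_*$ is constant along trajectories. It therefore takes the same set of values on every shell, and

$$\lim_{w\to0}\frac{\max_{S_w}f}{\min_{S_w}f}=\frac{\max h}{\min h}.$$

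Thus $f$ is isotropic exactly when $h$ is constant.

For a Minkowski vacuum the same argument works with the small energy shells $\Sigma_E=\{\rho=E\}$ around it, which each trajectory also crosses once. For $m^2\phi^2$, Eq. (7) gives $f_*\sim{\rm const}\cdot(\dot\phi^2+m^2\phi^2)^{-3/2}$. This is the boundary behavior imposed in Ref. [1].

### C. Relation to the Liouville measure

Restrict the Gibbons–Hawking–Stewart measure [10] to flat universes on a slice of constant $H$, and discard the integral over the scale factor. The result is

$$\sigma=|\theta\wedge\omega^{n-1}|/n!,$$

which is $|\dot\phi\,d\phi|$ for one field [4,11,12]. Probabilities computed from $\sigma$ depend on the slice [4,13]. Gibbons and Turok [11] argued, for one massive field in the adiabatic approximation, that this dependence disappears at late times. We can now prove this for every oscillatory Minkowski vacuum.

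Since $\iota_X\omega^n=-3nH\,\theta\wedge\omega^{n-1}$, the flux of $f_*\Omega$ through $\Sigma_E$ is $3nHf_*\,\sigma$. The flux is a measure on the trajectories in $\mathcal B$, and conservation makes it independent of $E$. Normalize it to a probability measure $\mu_*$.

By Stokes' theorem $\sigma(\Sigma_E)=\mathcal V(E)$, the $\Omega$-volume enclosed by the shell. Let $\nu_E=\sigma/\mathcal V(E)$. On $\Sigma_E$ we have $Hf_*=E^{-\alpha}[1+O(E^{1/p})]$, so

$$\sup\left|\frac{d\nu_E}{d\mu_*}-1\right|\le CE^{1/p}. \tag{8}$$

The error is relative, so the estimate controls even exponentially rare sets of trajectories.

### D. Sharpness of the hypotheses

Suppose that a nondegenerate de Sitter minimum has a mass $m_i\le3H_{\rm v}/2$. The linearized equation then has two solutions of sizes $e^{-\lambda_1t}$ and $e^{-\lambda_2t}$ with $0<\lambda_1<\lambda_2$. In the critical case the sizes are $te^{-\lambda t}$ and $e^{-\lambda t}$.

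For a smooth system with an exponentially stable linear part, each linear solution $y(t)$ is matched by a true solution $y(t)+o(|y(t)|)$. This is standard asymptotic integration [14]. If $y$ decays at rate $\lambda$, it follows by contraction with a weight $e^{\lambda't}$, $\lambda<\lambda'<2\lambda$.

The times at which the two true solutions reach distance $r$ from the vacuum therefore differ by an unbounded amount as $r\to0$. But Eq. (3) gives $f\asymp e^{3nH_{\rm v}t}$ along both. Hence $\max f/\min f$ on small spheres is unbounded, for every conserved density.

Nor can definiteness of $V_p$ simply be dropped. For $V=\phi_1^2+\phi_2^4$ on a flat field space, both single-field planes are invariant. Equations (3) and (5) give $Hf\asymp\rho^{-2}$ along a trajectory in the first plane and $Hf\asymp\rho^{-3/2}$ along one in the second. No conserved density is isotropic on the energy shells.

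In summary:

> **Result B.** At any oscillatory vacuum, for any number of fields, Eq. (7) is the only isotropic conserved density on the basin, up to normalization. In the Minkowski case, the Liouville probabilities on constant-$H$ slices converge to it with uniform relative error $O(H^{2/p})$.
>
> At a nondegenerate minimum with $V_{\rm v}\ge0$, a conserved density with bounded $\max f/\min f$ on small spheres exists if and only if every mass exceeds $3H_{\rm v}/2$.

## V. Regularity of the Measure

So far $f_*$ is only continuous. We now prove smoothness, first for nondegenerate vacua and then for a single field.

### A. Nondegenerate vacua

Let $p=2$, so that $\gamma=3$. The difficulty is resonance. If $m_i=m_j+m_k$ at a Minkowski vacuum, cubic interactions act at the same rate as Hubble friction, and derivatives of the flow may grow as powers of $t$. We overcome this by constructing an adiabatic invariant to all orders.

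Put $r^2=\sum_i(u_i^2+m_i^2\phi_i^2)$. Write $F=O_*(r^k)$ if every derivative of order $j\ge0$ is $O(r^{k-j})$ on a punctured neighborhood of the vacuum. We claim that for every $L\ge1$ there is a function $J$, smooth on such a neighborhood, with

$$J/W\to1\quad(r\to0),\qquad \mathcal E\equiv X\ln J+3H=O_*(r^L). \tag{9}$$

In the de Sitter case $X$ and $H$ are smooth at the vacuum. Let $X_0$ be the linear part of $X$. All its eigenvalues have real part $-3H_{\rm v}/2$, and $(X_0+3H_{\rm v})W_2=0$. On homogeneous polynomials of degree $k\ge3$, the eigenvalues of $X_0+3H_{\rm v}$ have real part $-3(k-2)H_{\rm v}/2\neq0$. We can therefore solve $XJ+3HJ=0$ degree by degree, starting from $W_2$. Truncating after degree $L+1$ gives Eq. (9).

In the Minkowski case we adapt Kruskal's idea of contracting a one-form with an approximate symmetry [15,16]. That construction concerns Hamiltonian systems with one fast phase. Here there are several phases, and Eq. (2) replaces the Hamiltonian structure.

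Let $\mathcal A_k$ be the span of the functions $F(\phi,u)\,r^j$, where $F$ is a homogeneous polynomial, $j\in\mathbb Z$, and $\deg F+j=k$. Say that a vector field has degree $k$ if its components lie in $\mathcal A_{k+1}$. Lie brackets add degrees. Taylor expansion gives, to any order and with $O_*$ remainders,

$$H=H_1+H_2+\cdots,\qquad X=X_0+X_1+\cdots.$$

Here $H_k\in\mathcal A_k$, $X_k$ has degree $k$, and

$$H_1=r/\sqrt6,\qquad X_0=\sum_i\big(u_i\partial_{\phi_i}-m_i^2\phi_i\partial_{u_i}\big).$$

The linear flow of $X_0$ preserves $r$, so it lies in a compact group. Each element of $\mathcal A_k$, and each vector field of degree $k$, lies in a finite-dimensional invariant space. Thus each of these spaces is the direct sum of the kernel and the image of $\mathcal L_{X_0}$. No nonresonance condition is needed for this.

We may therefore choose vector fields $Y_k$ of degree $k$, one at a time, so that the formal series $e^{{\rm ad}Y_L}\cdots e^{{\rm ad}Y_1}X$ commutes with $X_0$ through degree $L$. Let

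$$R=e^{-{\rm ad}Y_1}\cdots e^{-{\rm ad}Y_L}X_0,$$

truncated after degree $L$. The exponentials preserve brackets, so $[X,R]$ has components $O_*(r^{L+2})$.

Set $J=\theta(R)$. The components of $\theta$ are $O_*(1)$, so Eq. (2) gives

$$XJ=(\mathcal L_X\theta)(R)+\theta([X,R])=-3HJ+O_*(r^{L+2}). \tag{10}$$

It remains to find the leading term of $J$. Its part in $\mathcal A_1$ is $2X_0H_1=0$. Since $R=X_0+[X_0,Y_1]+\cdots$, its part in $\mathcal A_2$ is

$$J_2=\sum_iu_i^2+2X_0H_2+2X_0(Y_1H_1)=\tfrac12r^2+X_0\Big(\tfrac12\sum_i\phi_iu_i+2H_2+2Y_1H_1\Big).$$

The lowest order of Eq. (10) says that $X_0J_2=0$. Hence $J_2-r^2/2$ lies in both the kernel and the image of $X_0$, and so vanishes. Thus $J=r^2/2+O_*(r^3)$, which together with Eq. (10) proves Eq. (9).

In either case, Eqs. (5) and (9) give, near the vacuum,

$$\ln M(x)=\ln J(x)+\int_0^\infty\mathcal E(\Phi_tx)\,dt. \tag{11}$$

For $x$ in a compact set, $r(\Phi_tx)\asymp e^{-3N_t/2}$ by Eq. (6). We also have

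$$\|\partial_x^k\Phi_t\|\le C_k\,e^{\lambda_kN_t}, \tag{12}$$

with exponents $\lambda_k$ that depend on neither $L$ nor the compact set.

In the de Sitter case, Eq. (12) follows from Gronwall's inequality and $H\ge H_{\rm v}$. In the Minkowski case, $X_0$ is skew in the norm $r$ and $\partial(X-X_0)=O(H)$. The propagator of the variational equation is therefore bounded by $e^{CN_t}$. The higher derivatives $\partial^jX=O(r^{2-j})$ and the factor $dt/dN=1/H$ grow at most exponentially in $N$. Variation of constants then gives Eq. (12) by induction on $k$.

The $k$th derivative of the integrand in Eq. (11) is consequently $O(e^{-(3L/2-c_k)N_t})$, with $c_k$ independent of $L$. For large $L$ it is uniformly integrable, so $M$ is $C^k$ near the vacuum. The relation $M(x)=e^{3N_t}M(\Phi_tx)$ extends this to all of $\mathcal B$. Since $k$ is arbitrary, $M$ is smooth. Equation (11) also gives the all-orders expansion $M=J\,[1+O(r^{L-1})]$.

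### B. A single field

Now let $n=1$, with a Minkowski vacuum of any order $p$. Write $V=\psi^p$, where $\psi(\phi)$ is a smooth local coordinate with $\psi'>0$, analytic if $V$ is. Set

$$\rho=s^p,\qquad \psi=sz,\qquad u=s^{p/2}y,\qquad d\tau=s^{p/2-1}dt.$$

Then $(z,y)$ lies on the oval $z^p+y^2/2=1$, and

$$\begin{aligned}
\frac{ds}{d\tau}&=-\frac{\sqrt3}{p}s^2y^2,\\
\frac{dz}{d\tau}&=\psi'y+\frac{\sqrt3}{p}szy^2,\\
\frac{dy}{d\tau}&=-p\psi'z^{p-1}-\sqrt3\,sy+\frac{\sqrt3}{2}sy^3.
\end{aligned}$$

This system is smooth through $s=0$, which is a periodic orbit. The return map to the half-axis $u=0$, $\phi>0$ is thus smooth at $s=0$, analytic if $V$ is, and has the form

$$P(s)=s-bs^2+O(s^3),\qquad b>0.$$

We use two classical theorems about such maps.

- A smooth $P$ of this form is the time-one map of a smooth vector field $\xi(s)\partial_s$ with $\xi=-bs^2+O(s^3)$ (Takens [17]).
- An analytic $P$ has a Fatou coordinate $\Psi$, analytic for small $s>0$, with $\Psi\circ P=\Psi+1$ and $s^2\Psi'\to-1/b$ (see Ref. [18]).

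The connection between return maps and integrating factors of planar flows is familiar [19].

The flux of $f_*\Omega$ through the half-axis is $pf_*s^{p-1}ds$. It is invariant under $P$, and by Eq. (6) it is asymptotic to a constant times $s^{-2}ds$. The measures $ds/|\xi|$ and, in the analytic case, $|\Psi'|ds$ have the same two properties. The ratio of two such measures is a $P$-invariant function with a limit at $s=0$, so it is constant. Therefore

$$f_*\big|_{u=0}\propto\frac{1}{s^{p-1}|\xi(s)|}\propto\frac{|\Psi'(s)|}{s^{p-1}}.$$

Transport by Eq. (3) shows that $f_*$ is smooth on $\mathcal B$, and analytic if $V$ is. On the half-axis it equals $s^{-p-1}$ times a positive function smooth at $s=0$, so it is monotone near the vacuum.

This monotonicity already characterizes $f_*$, much as in the classical theory of Abel's functional equation [20]. Suppose that a conserved density $f=hf_*$ is monotone on the half-axis near the vacuum. Take a small $s$ and any $s'\in[P(s),s]$. The point $P^k(s')$ lies between $P^{k+1}(s)$ and $P^k(s)$, and the ratios of the values of $f_*$ at these three points tend to one. Monotonicity and $h\circ P=h$ then force $h(s')=h(s)$. Every trajectory in $\mathcal B$ meets this interval, so $h$ is constant.

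> **Result C.** At every nondegenerate oscillatory vacuum, the canonical density is $C^\infty$ throughout the basin, for any number of fields and regardless of resonances.
>
> For one field with a Minkowski vacuum of any finite order, it is smooth, and analytic if $V$ is. Up to normalization, it is the only conserved density for which $f(\phi,0)$ is monotone for small $\phi>0$.

Some such condition is needed even among analytic densities. Take $\Psi$ real. The function $\cos2\pi\Psi$ extends to an analytic first integral, so for $m^2\phi^2$

$$f=f_*\,(2+\cos2\pi\Psi)$$

is a second analytic conserved density on the punctured plane. The argument for isotropy in Ref. [1] neglects $r^2\partial_rf$ against the angular derivative of $f$. Since $\Psi\asymp1/r$, these terms have the same order in this example.

## VI. The Physical Meaning of the Measure

Equation (3) says that $Hf_*$ is proportional to $e^{-3nN}$, where $N$ counts the $e$-folds remaining before a late shell is reached, up to a correction that vanishes with the size of the shell. This has two consequences.

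The first concerns attractors. RC proposed that apparent attractors are places where the measure diverges. The canonical density is finite everywhere in the basin, and for $m^2\phi^2$ it is analytic across the slow-roll attractor.

Nor does it diverge on the boundary of the basin. Let $x_k\in\mathcal B$ converge to a point of $K\setminus\mathcal B$ other than the vacuum. By (iii), the time that $x_k$ needs to reach a fixed shell tends to infinity. So does the number of $e$-folds, and hence $f_*(x_k)\to0$. Extended by zero, $f_*$ is therefore continuous and invariant on all of $K$ away from the vacuum. This is how a conserved measure survives the obstruction in Result A: its density vanishes on the trajectories that come to rest on a hilltop.

The second consequence concerns the amount of inflation. Let $V$ be confining, with an oscillatory Minkowski vacuum. Let $E_1$ be a regular value of $V$, and let $\mathcal V_1$ be the $\Omega$-volume of $\{\rho\le E_1\}$. By (ii), almost every trajectory in $\mathcal B$ has crossed $\rho=E_1$. Let $N$ be its number of $e$-folds from there to a small shell $\Sigma_E$.

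Evaluating the flux on $\rho=E_1$ and using Eq. (3) gives

$$\int e^{3nN}d\mu_*\le\frac{\max_{\Sigma_E}Hf_*}{\min_{\Sigma_E}Hf_*}\,\frac{\mathcal V_1}{\mathcal V(E)}=\big[1+O(E^{1/p})\big]\frac{\mathcal V_1}{\mathcal V(E)}.$$

This is a many-field bound of the kind expected from the $e^{-3N}$ suppression found by Gibbons and Turok [11].

For $m^2\phi^2$ we have $\mathcal V(E)=2\pi E/m$, and rescaling time removes $m$ from Eq. (1). Start at $H=M_{\rm Pl}$ and end at a fixed small value of $H/m$. Jensen's inequality gives

$$\langle N\rangle_{\mu_*}\le\tfrac23\ln(M_{\rm Pl}/m)+C,$$

with $C$ independent of $m$. The value $\tfrac9{10}(M_{\rm Pl}/m)^2$ obtained in Ref. [2] therefore belongs to a different conserved measure from the one selected by the late-time condition of Ref. [1]. Which measure nature uses, if any, is a question about initial conditions that conservation cannot answer.

## VII. Conclusions

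For confining potentials with any number of fields, and for single-field potentials with isolated critical points, a conserved density exists exactly when all critical points of positive energy are minima. Read as a statement about continuous positive densities, the Remmen–Carroll conjecture thus holds for one sharply defined class of potentials and fails outside it.

Uniqueness requires a condition at the vacuum. Isotropy selects the density $H^{-1}M^{-\alpha}$ at every oscillatory vacuum. This density is smooth at nondegenerate vacua despite resonances, and at Minkowski vacua it identifies the Remmen–Carroll construction with the late-time limit of the Gibbons–Turok construction.

Some cases remain open. For nonconfining potentials with several fields, we have only the criterion $(\star)$ and the local obstruction. For several fields with $p>2$, we have proved continuity of $f_*$ but not smoothness. We have not classified Minkowski vacua whose leading term is only semidefinite.
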